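\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\h{\mathfrak{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}

\begin{document}

\begin{abstract}
We determine which projective homogeneous varieties in characteristic $p\ge5$ lift to characteristic zero, with the exception of one family of Picard rank two. For simply laced groups the answer is complete in every characteristic, and for liftings with an action of the maximal torus there is no exception. The list includes a series of homogeneous fourfolds which lift over $W(k)[\sqrt p]$, but not over $W_2(k)$.
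\end{abstract}

\title{Lifting homogeneous varieties to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In characteristic $p$, a projective variety can be homogeneous under a semisimple group without being an ordinary flag variety, because the stabiliser need not be reduced. Our purpose is to find out which of these varieties come from characteristic zero.

They were classified in \cite{Wen} and \cite{HL}, for $p\ge5$ or for simply laced groups. For a simple group with simple roots $\Delta$, there is a variety $X_r$ for each function $r:\Delta\to\Z_{\ge0}\cup\{\infty\}$ with minimum $0$. Some of them violate Kodaira vanishing (\cite{HL}, \cite{Tot}), and Zdanowicz showed in \cite{Zda} that the examples of \cite{Tot} do not lift. More recently, Sotto proved in \cite{Sot} that for $p\ge5$, a variety $X_r$ other than an ordinary flag variety cannot lift to $W_2(k)$, unless $r^{-1}(0)$ is a single end node of the Dynkin diagram. He conjectured that this last proviso is unnecessary.

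An obstruction over $W_2(k)$ does not exclude liftings over ramified rings, and we will see that the distinction matters here. In Bourbaki's numbering, the following types play a special role, where $0<s<\infty$.
\begin{enumerate}
\item[I.] The only finite value of $r$ is $0$. These are the ordinary flag varieties.
\item[II.] The group is $A_n$ with $\alpha$ an end node, or $C_n$ with $\alpha=\alpha_1$. We have $r(\alpha)=0$, and $s$ is the only finite value of $r$ elsewhere. These are Frobenius pullbacks of flag bundles over projective space.
\item[III.] The group is $B_2$, with $r(\alpha_1)=0$ and $r(\alpha_2)=s$. These are $\bP^1$-bundles over the quadric threefold.
\item[IV.] The group is $B_n$ for $n\ge3$, with $r(\alpha_1)=0$, $r(\alpha_n)=s$, and $r=\infty$ elsewhere.
\end{enumerate}
The main result is Theorem \ref{main}. Types I and II lift over $\Z$. Type III lifts over $W(k)[\sqrt p]$, although it does not lift to $W_2(k)$. A variety of none of the four types does not lift to any ring in which $p\ne0$. Type IV does lift to such rings, but never together with its torus action. Whether type IV lifts to characteristic zero is the one case which we have not been able to decide. Type II, which contains the hypersurfaces $\sum x_iy_i^p=0$ of \cite{LR}, has to be excluded from Sotto's conjecture.

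Section \ref{backsn} collects background material. In Section \ref{defsn}, we study the deformation ring of a Frobenius pullback of a flag bundle. The idea of forcing the group action to lift comes from \cite{Zda} and \cite{Sot}. It cannot be applied directly when $r^{-1}(0)$ is an end node, since there may then be many non-equivariant deformations. We show instead that the normal space to an orbit in the deformation space has no invariant vectors.

Section \ref{rigidsn} applies this both to a variety and to the fibres of a fibration, and eliminates everything outside the four types. Types III and IV are treated in Section \ref{quadsn} by means of maps between quadrics. The ramified liftings come from Gauss's factorisation of cyclotomic polynomials over a quadratic field. The classification is assembled in Section \ref{classsn}.

\tableofcontents

\section{Homogeneous varieties and their liftings}\label{backsn}

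Fix an algebraically closed field $k$ of characteristic $p$, and write $W=W(k)$, $W_2=W/p^2$. The letter $A$ always denotes an Artinian local $W$-algebra with residue field $k$.

Let $G$ be a simple adjoint group. \emph{We assume throughout that $p\ge5$ or that $G$ is simply laced.} We regard $G$ and its ordinary flag varieties as split over $\Z$, and write $F$ for their $k$-linear Frobenius endomorphisms.

\subsection{Parabolic subgroup schemes}

Choose a maximal torus $T$ and simple roots $\Delta$. Let $B$ be the Borel subgroup of the negative roots, and let $U_\gamma$ be the root subgroups. For $J\subset\Delta$, let $P_J\supset B$ be the reduced parabolic subgroup whose Levi factor has simple roots $\Delta\setminus J$. Put $G_s=\ker F^s$ and $G_\infty=G$, and similarly for subgroups.

\begin{definition}
Given $r:\Delta\to\Z_{\ge0}\cup\{\infty\}$, set
$$
P_r:=\bigcap_{\alpha\in\Delta}G_{r(\alpha)}P_{\{\alpha\}},\qquad X_r:=G/P_r.
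$$
For a positive root $\gamma$, let $r(\gamma)$ be the minimum of $r$ on the support of $\gamma$.
\end{definition}

\begin{theorem}\label{wenzel}
Every subgroup scheme of $G$ containing $B$ is of the form $P_r$. It is generated by $B$ and the groups $P_r\cap U_\gamma=(U_\gamma)_{r(\gamma)}$ for $\gamma>0$, and its intersection with $\prod_{\gamma>0}U_\gamma$ is their product. The tangent space of $X_r$ at the base point has weights $p^{r(\gamma)}\gamma$, for the positive roots with $r(\gamma)<\infty$.

For a product of simple adjoint groups, each satisfying our hypothesis, every projective homogeneous variety is a product of varieties $X_r$.
\end{theorem}
\begin{proof}
See \cite{Wen} and \cite{HL}.
\end{proof}

Frobenius gives an isomorphism $X_{r+1}\cong X_r$, so we may normalise $r$ to have minimum $0$.

\begin{lemma}\label{forget}
Take $C\subset\Delta$, and assume that $r(\alpha)\le\min r|_C$ for every $\alpha\notin C$ adjacent to $C$. Let $r'$ equal $\infty$ on $C$ and $r$ elsewhere. Then $f:X_r\to X_{r'}$ is smooth, its fibre is the variety $X_{r|_C}$ for the semisimple group with diagram $C$, and $Rf_*\cO=\cO$.
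\end{lemma}
\begin{proof}
The support of a root is connected, so $r(\gamma)=r'(\gamma)$ unless $\gamma$ is supported in $C$. By Theorem \ref{wenzel}, $P_{r'}/P_r$ is then the orbit of the Levi subgroup with simple roots $C$. This gives the first two statements.

If $C$ is the set where $r$ is at least its largest finite value, the fibre is an ordinary flag variety. Kempf vanishing and induction therefore give $H^{>0}(X_r,\cO)=0$ for all $r$. Applying this to the fibres gives the last statement.
\end{proof}

We refer to the passage from $r$ to $r'$ as \emph{forgetting} $C$.

\subsection{Liftings of fibrations}

\begin{definition}
A lifting of $X$ to $A$ is a flat $A$-scheme $X_A$ with an isomorphism $X_A\otimes k\cong X$. Say that $X$ \emph{lifts to characteristic zero} if it has a proper flat lifting over a complete Noetherian local domain of characteristic zero with residue field $k$. Following \cite{Zda}, say that $X$ is \emph{arithmetically rigid} if $p=0$ in every $A$ to which it lifts.

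For normalised $r$, a lifting of $X_r$ is \emph{$T$-equivariant} if it is equipped with an action of $T$ lifting the given one. We define $G$-equivariant liftings in the same way.
\end{definition}

An arithmetically rigid variety does not lift to characteristic zero, by Krull's intersection theorem.

\begin{lemma}\label{push}
Let $f:X\to Y$ be a smooth proper morphism with $Rf_*\cO_X=\cO_Y$. For any lifting $X_A$, the ringed space $Y_A=(Y,f_*\cO_{X_A})$ is a lifting of $Y$, and $X_A\to Y_A$ is smooth.
\end{lemma}
\begin{proof}
This is standard; see for instance \cite{LS}. By induction on length, $M\mapsto f_*(\cO_{X_A}\otimes_AM)$ is exact on finite $A$-modules. Hence $f_*\cO_{X_A}$ is flat, with reduction $\cO_Y$. Smoothness can be checked on the closed fibre.
\end{proof}

For a $B$-module $M$, write $H^i(M)=R^i\ind_B^GM$, and let $M^{[s]}$ be its twist by $F^s$. We allow modules for the simply connected cover, with fundamental weights $\omega_\alpha$.

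\begin{theorem}[Demazure]\label{demazure}
Let $Y=G/P_J$, with $J\neq\emptyset$. Then $H^{>0}(Y,T_Y)=0$, and the group scheme $\Gamma=\Aut^0(Y)$ is $G$, except that
$$
\Gamma=\mathrm{PGL}_{2n},\ \mathrm{PSO}_{2n+2},\ \mathrm{SO}_7
\quad\text{for}\quad
(G,J)=(C_n,\{\alpha_1\}),\ (B_n,\{\alpha_n\}),\ (G_2,\{\alpha_1\})
$$
respectively. In these cases $\Lie\Gamma/\Lie G\cong H^0(\theta)$, for $\theta$ the highest short root.
\end{theorem}
\begin{proof}
See \cite{Dem}. The three quotients are $\Lambda^2(k^{2n})/k$, $k^{2n+1}$ and $k^7$.
\end{proof}

Thus every lifting of $Y$ is isomorphic to the split one. Likewise, every lifting of a Zariski locally trivial $Y$-bundle is Zariski locally trivial, so lifting the bundle is equivalent to lifting the associated $\Gamma$-torsor.

\subsection{Homogeneous bundles}

If $M$ is a module for a reduced parabolic $P$, then $H^i(M)$ is the cohomology of the associated bundle on $G/P$. Our reference for such facts is \cite{Jan}. The approach to $H^1$ below goes back to \cite{And}.

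\begin{lemma}\label{weights}
Let $P$ be a reduced parabolic, and $M$ a finite-dimensional $P$-module.
\begin{enumerate}
\item Every composition factor of $H^0(M)$ occurs in some $H^0(\nu)$, where $\nu$ is dominant and is the highest weight of a composition factor of $M$.
\item If the weights of $M$ lie in $\Z C$ for a proper subset $C\subset\Delta$, then $H^0(M)=M^P$, with trivial $G$-action.
\item Suppose that $\alpha\in\Delta$ and $\langle\lambda,\alpha^\vee\rangle=-m<0$. Then $H^1(\lambda)=H^0(M_\lambda)$, for a module $M_\lambda$ over the minimal parabolic of $\alpha$ with weights $\lambda+j\alpha$, $0<j<m$.
\item If moreover $m=cp^s$ with $0<c<p$, then the composition factors of $M_\lambda$ have highest weights $\lambda+(m-p^i)\alpha$ for $0\le i\le s$, omitting $i=s$ when $c=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A simple $P$-module of highest weight $\nu$ embeds in $\ind_B^P\nu$, which gives (1).

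A non-zero dominant weight has positive coefficients on all simple roots. In (2), the composition factors of $H^0(M)$ are therefore trivial. Since $G$ is perfect, $H^0(M)=H^0(M)^G=M^P$.

For (3), let $M_\lambda$ be the first direct image along the $\bP^1$-fibration of $G/B$ defined by $\alpha$. As an $\mathrm{SL}_2$-module, it is dual to the space $S^{m-2}$ of binary forms of degree $m-2$. For $s>0$, the Cartier operator gives an exact sequence
$$
0\to S^{p-2}\otimes(S^{m/p-1})^{[1]}\to S^{m-2}\to(S^{m/p-2})^{[1]}\to0.
$$
The first term is simple by Steinberg's tensor product theorem, and (4) follows by induction.
\end{proof}

\begin{lemma}\label{sections}
If $\beta\notin J$ and $M=\ind_B^{P_J}\omega_\beta$, then $H^0(M^{[s]})=H^0(\omega_\beta)^{[s]}$.
\end{lemma}
\begin{proof}
Put $P'=G_sP_{\{\beta\}}$, and consider
$$
f:G/(P_J\cap P')\to G/P'\cong G/P_{\{\beta\}}.
$$
By flat base change along $F^s$, the direct image of $f^*\cO(\omega_\beta)$ on $G/P_J$ is the bundle associated to $M^{[s]}$. It therefore suffices to prove that $f_*\cO=\cO$.

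The Stein factorisation of $f$ is homogeneous and finite over $G/P'$, so by Theorem \ref{wenzel} it is $G/G_tP_{\{\beta\}}$ for some $t\le s$. As $P_J\cap P'$ contains $(U_\beta)_s$, we have $t=s$.
\end{proof}

\section{Deformation rings of elementary varieties}\label{defsn}

\subsection{Definitions}

\begin{definition}
Say that $r$ is \emph{elementary} if it equals $0$ on a non-empty set $J$, equals an integer $s>0$ on a non-empty subset $K$ of one connected component $C$ of $\Delta\setminus J$, and equals $\infty$ elsewhere.
\end{definition}

Fix such a function for the rest of this section, and put
$$
q=p^s,\quad X=X_r,\quad Y=G/P_J,\quad\Gamma=\Aut^0(Y),\quad V=\Lie\Gamma/\Lie G.
$$
Let $Z$ be the fibre of $G/P_{J\cup K}\to Y$, let $H=\Aut^0(Z)$, and let $E_0$ be the corresponding $H$-torsor on $Y$. Comparing stabilisers shows that $X$ is the $Z$-bundle associated to
$$
E:=F^{s*}E_0.
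$$
By Lemma \ref{push} and Theorem \ref{demazure}, $X$ lifts to $A$ if and only if $E$ lifts to the split scheme $Y_A$.

The bundle $\ad E$ is associated to the $P_J$-module $\h^{[s]}$, where $\h=\Lie H$. By Theorem \ref{demazure}, the non-zero weights of $\h$ are roots supported in $C$. There are no invariant vector fields on $Z$, so Lemma \ref{weights}(2) gives $H^0(Y,\ad E)=0$. The algebraic stack of $H$-torsors on $Y$ over $W$ is therefore Deligne--Mumford near $E$.

\begin{definition}
Let $(R,\m)$ be the completed local ring at $E$ of an \'etale chart of this stack, and put
$$
D:=H^1(Y,\ad E)=(\m/(\m^2,p))^\vee.
$$
\end{definition}

Since the chart is \'etale, $R$ has the following universal property. For any $A$-scheme $S$, liftings to $Y\times S$ of the constant torsor $E\times S_k$ correspond to morphisms $S\to\Spf R$ sending $S_k$ to the closed point. These liftings have no non-trivial automorphisms.

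Now $E$ is $G$-equivariant. Hence every $g\in\Gamma(S)$ whose restriction to $S_k$ lies in $G(S_k)$ acts on $S\times\Spf R$, by translation of torsors. In particular, $G$ acts on each $\Spec R/\m^n$. A point $\Spec A\to\Spf R$ fixed by $G$ (resp.\ $T$) gives a $G$-equivariant (resp.\ $T$-equivariant) lifting of $X$ over $Y_A$.

\subsection{Equivariant liftings}

The next lemma is a version, over any Artinian base, of the observation in \cite{Sot} that non-reduced parabolics do not lift to subgroups over $W_2$.

\begin{lemma}\label{equivariant}
If $X_A\to Y_A$ is a $G$-equivariant lifting of $X\to Y$, then $p=0$ in $A$ and the lifting is trivial.
\end{lemma}
\begin{proof}
The scheme $X_A^T$ is \'etale over $A$, so the base point lifts uniquely to a $T$-fixed section $x$. Work in the open cell, which is affine and $T$-stable. Near $x$, the ideal of $x$ is generated by eigenfunctions of weights $-p^{r(\delta)}\delta$, one for each positive root $\delta$ with $r(\delta)<\infty$.

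For a root $\gamma$, pull these functions back along the orbit map $U_\gamma=\Spec A[c]\to X_A$ of $x$. As $c$ has weight $-\gamma$, the function indexed by $\delta$ pulls back to zero unless $\delta=\gamma$. In that case it becomes $ac^{p^{r(\gamma)}}$, and $a$ is a unit by Theorem \ref{wenzel}. Thus the stabiliser of $x$ in $U_\gamma$ is defined by $c^{p^{r(\gamma)}}=0$ if $\gamma>0$ and $r(\gamma)<\infty$, and is all of $U_\gamma$ otherwise.

Taking $\gamma\in K$, we find that $c^q=0$ defines a subgroup of the additive group over $A$. Hence $\binom{q}{q/p}=0$ in $A$. This integer has $p$-adic valuation $1$, so $p=0$.

The stabiliser of $x$ now contains $P_r\otimes_kA$, by Theorem \ref{wenzel}. We obtain an equivariant map $X\otimes_kA\to X_A$, which is an isomorphism by flatness. It is a map over $Y_A$, because the base point of $Y$ also has a unique $T$-fixed lifting.
\end{proof}

\subsection{The normal space to the orbit}

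The translates of $E_0$ by $\Gamma$ form a family of torsors on $Y$, parametrised by $\Gamma/G$ over $k$. Pulling back by $F^s\times\mathrm{id}$ and completing at the origin, we obtain a morphism
$$
\sigma:(\Gamma_k/G_k)^\wedge\to\Spf R,\qquad g\cdot\sigma(z)=\sigma(F^s(g)z).
$$

\begin{lemma}\label{orbit}
The map $\sigma$ is a closed immersion, whose tangent map embeds $V^{[s]}$ in $D$ as a $G$-submodule. Moreover, $H^1(G,V^{[s]})=0$.
\end{lemma}
\begin{proof}
We may assume that $V\ne0$, so $p\ge5$. The tangent map is the composition
$$
V\to H^1(Y,\ad E_0)\xrightarrow{F^{s*}}H^1(Y,\ad E).
$$
A vector field killed by the first map lifts to $G/P_{J\cup K}$, so lies in $\Lie G$ by Theorem \ref{demazure}. The second map is injective because $Y$ is Frobenius split (\cite{MR}).

Finally, $H^1(G_s,k)=0$ (\cite{Jan} II.12.2, and induction on $s$). The inflation-restriction sequence gives $H^1(G,V^{[s]})=H^1(G,V)$, which vanishes since $V=H^0(\theta)$ (\cite{Jan} II.4.13).
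\end{proof}

\begin{definition}
Let $I\subset R$ be the ideal of the image of $\sigma$, and set $N:=(I/\m I)^\vee$.
\end{definition}

Note that $p\in I$, that $R/I$ is a power series ring over $k$, and that $I=\m$ if $\Gamma=G$. The ideal $I$ is preserved by all the elements $g\in\Gamma(S)$ considered above.

Since $R/I$ is regular, $I\cap\m^2=\m I$. Therefore $N=(\m/\m^2)^\vee/V^{[s]}$, and evaluation at $p$ gives an exact sequence of $G$-modules
\begin{equation}\label{normal}
0\to D/V^{[s]}\to N\to k.
\end{equation}

\begin{proposition}\label{noinv}
We have $N^G=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{orbit}, a non-zero invariant of $N$ lifts to a non-zero invariant functional on $\m/\m^2$. Its kernel defines a $G$-stable quotient $A$ of $R$ of length $2$. Thus $A$ is $W_2$ or $k[\epsilon]$, and $G$ acts trivially on it. The corresponding lifting is $G$-equivariant, so $R\to A$ factors through $k$ by Lemma \ref{equivariant}. This contradicts surjectivity.
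\end{proof}

\begin{corollary}\label{criterion}
If all composition factors of $D/V^{[s]}$ are trivial, then $X$ is arithmetically rigid.
\end{corollary}
\begin{proof}
By (\ref{normal}), all composition factors of $N$ are trivial, so $N=0$ by Proposition \ref{noinv}. Nakayama's lemma gives $I=0$, and hence $p=0$ in $R$.
\end{proof}

\section{Arithmetic rigidity}\label{rigidsn}

\subsection{Towers}

We first apply Proposition \ref{noinv} to the fibres of a fibration. These fibres may themselves lift to characteristic zero.

\begin{proposition}\label{tower}
Let $r$ be normalised, with $J=r^{-1}(0)$. If $r$ takes two distinct finite values on a connected component $C$ of $\Delta\setminus J$, then $X_r$ is arithmetically rigid.
\end{proposition}
\begin{proof}
Let $a<b$ be the two smallest values of $r$ on $C$, and put $J'=C\cap r^{-1}(a)$. By Lemmas \ref{forget} and \ref{push}, we may successively forget:
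\begin{itemize}
\item the other components of $\Delta\setminus J$;
\item the nodes of $C$ with $r>b$;
\item all components of $C\setminus J'$, except for one on which $b$ is attained.
\end{itemize}
Then $r|_C-a$ is elementary for the adjoint group $G'$ with diagram $C$. Denote the objects attached to it in \S\ref{defsn} by $X',Y',\Gamma',R',\m',I',N'$.

We have a tower
$$
X_r=G\times^{P_J}X'\longrightarrow G\times^{P_J}Y'\longrightarrow Y=G/P_J,
$$
where $P_J$ acts through its projection to $G'$, followed by $F^a$. Choose sections of $G\to Y$ over an affine open cover $\{S_i\}$. These give a cocycle $\bar g_{ij}$ with values in $G'$.

Suppose that $X_r$ lifts to $A$. By Lemma \ref{push}, the whole tower lifts. By Theorem \ref{demazure}, the trivialisations of its middle term lift to the open sets $S_{i,A}\subset Y_A$, with transition functions $g_{ij}$ in $\Gamma'$ reducing to $\bar g_{ij}$. The top term is then classified by morphisms
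$$
\xi_i:S_{i,A}\to\Spf R',\qquad\xi_i=g_{ij}\xi_j.
$$

We claim that $\xi_i^*I'=0$, and argue by induction on the length of $A$. The case $A=k$ is clear. Otherwise, let $(\epsilon)$ be a minimal non-zero ideal of $A$. By induction,
$$
\xi_i^*I'\subset\epsilon\,\cO(S_{i,A})\cong\cO(S_i).
$$
As $\xi_i^*\m'$ lies in $\m_A\cO(S_{i,A})$, the map $\xi_i^*$ kills $\m'I'$. It therefore defines an element $n_i\in N'\otimes\cO(S_i)$.

The elements $g_{ij}$ preserve $I'$, and $\epsilon\m_A=0$, so $n_i=\bar g_{ij}n_j$. Thus the $n_i$ form a global section of the bundle on $Y$ associated to the $P_J$-module $N'$. The weights of this module lie in $\Z C$. By Lemma \ref{weights}(2), its space of sections is $(N')^{P_J}=(N')^{G'}$, which is zero by Proposition \ref{noinv}.

This proves the claim. Since $p\in I'$ and $S_{i,A}$ is faithfully flat over $A$, we conclude that $p=0$ in $A$.
\end{proof}

\subsection{Elementary varieties}

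\begin{proposition}\label{elementary}
If $r$ is elementary and $X_r$ is not arithmetically rigid, then $r$ is of type II, III or IV.
\end{proposition}
\begin{proof}
We verify the condition of Corollary \ref{criterion} in all other cases. Filter $\h$ by $B$-submodules. Since $H^1(0)=0$, the composition factors of $D=H^1(\h^{[s]})$ occur in the modules $H^1(q\gamma)$, for roots $\gamma$ supported in $C$.

If $\langle\gamma,\alpha^\vee\rangle<0$ for some $\alpha\in C$, then $H^1(q\gamma)$ is a trivial module, by Lemma \ref{weights}(3) and (2). So we need only consider the highest root and the highest short root of $C$.

For such a $\gamma$, take $\alpha\notin C$ adjacent to some $\beta\in C$, so that $\langle\gamma,\alpha^\vee\rangle<0$. If $H^1(q\gamma)$ has a non-trivial composition factor, then $q\gamma+j\alpha$ is dominant for some $j>0$. This forces
$$
\Delta=C\cup\{\alpha\},\qquad\langle\gamma,\beta^\vee\rangle>0.
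$$
The inequality fails at every end node $\alpha$ of $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$ and $F_4$. Indeed, $\beta$ is then an interior node of a diagram $C$ of type $A$, an end node in type $D$, a minuscule node of $E_6$ or $E_7$, or the third node of $B_3$ or $C_3$.

The end nodes of $A_n$, the first node of $C_n$, and the nodes of $B_2$ give types II and III. Five cases remain.

\smallskip
\emph{(a) $C_n$ with $\alpha=\alpha_n$, $n\ge3$.} In standard coordinates, $q\gamma+j\alpha=qe_1+(2j-q)e_n$. This is never dominant, since $q$ is odd.

\smallskip
\emph{(b) $G_2$ with $\alpha$ long.} Here $\gamma=\beta$ and $\langle q\beta,\alpha^\vee\rangle=-q$. The highest weights in Lemma \ref{weights}(4) are $q\beta+(q-p^i)\alpha$ for $i<s$. Their pairing with $\beta^\vee$ is $3p^i-q<0$, so $H^1(q\beta)=0$.

\smallskip
\emph{(c) $G_2$ with $\alpha$ short.} Now $\langle q\beta,\alpha^\vee\rangle=-3q$, and the highest weights are $q\beta+(3q-p^i)\alpha$ for $i\le s$. Their pairing with $\beta^\vee$ is $p^i-q$, so only $i=s$ contributes. That factor is the $s$th twist of the two-dimensional module of highest weight $\omega_\alpha$. By Lemma \ref{sections}, $H^1(q\beta)$ is a subquotient of $H^0(\omega_\alpha)^{[s]}=V^{[s]}$. The weight $\beta$ occurs once in $\h$, so $D/V^{[s]}$ has only trivial composition factors.

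\smallskip
\emph{(d) $B_n$ with $\alpha=\alpha_n$, $n\ge3$.} Here $\h=\mathfrak{pgl}_n$ and $\gamma=e_1-e_n$. Let $M$ be the two-dimensional module with weights $e_1,e_2$ for the parabolic whose Levi factor has simple roots $\alpha_1,\alpha_n$. Then $M\otimes k_{-e_n}$ is a quotient $B$-module of $\h$, and the kernel contributes only trivial factors to $D$.

Apply Lemma \ref{weights}(3) to $\alpha_n$ and $\lambda=-qe_n$. By the tensor identity,
$$
H^1(M^{[s]}\otimes k_\lambda)=H^0(M^{[s]}\otimes M_\lambda),
$$
where $M_\lambda$ has weights $je_n$ for $|j|<q$. For $j\ne0$, the module $M^{[s]}\otimes k_{je_n}$ has no dominant weight. So the displayed module is a subquotient of $H^0(M^{[s]})$, which is $V^{[s]}$ by Lemma \ref{sections}. We conclude as in (c).

\smallskip
\emph{(e) $B_n$ with $\alpha=\alpha_1$, $n\ge3$.} If $K=\{\alpha_n\}$, then $r$ is of type IV. Otherwise $H=\mathrm{SO}_{2n-1}$. The variety $Y\subset\bP(U)$ is a quadric of dimension $2n-1$, and $\ad E_0=\Lambda^2(\cO(-1)^\perp/\cO(-1))$. Taking the exterior square of $\cO(-q)\to U\otimes\cO\to\cO(q)$ shows that $\ad E$ is quasi-isomorphic to the complex
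$$
\cO(-2q)\to U\otimes\cO(-q)\to(\Lambda^2U\oplus k)\otimes\cO\to U\otimes\cO(q)\to\cO(2q)
$$
in degrees $-2,\dots,2$.

Line bundles on $Y$ have cohomology only in degrees $0$ and $2n-1\ge5$. Hence $D$ is the first cohomology of the complex of global sections. As $T_Y=\cO(-1)^\perp(1)/\cO$, this is the cokernel of $\Lambda^2U\to H^0(Y,F^{s*}T_Y)$. The bundle $T_Y$ is associated to $\ind_B^{P_J}\omega_{\alpha_2}$, and $H^0(\omega_{\alpha_2})=\Lambda^2U$. Therefore $D=0$, by Lemma \ref{sections}.
\end{proof}

\section{Varieties over quadrics}\label{quadsn}

We now treat types III and IV together. Take $n\ge2$ and $q=p^s$, and consider the quadrics
$$
Q:\ \sum_{i=1}^nx_iy_i=z^2,\qquad Q':\ \sum_{i=1}^nX_iY_i=Z_+Z_-,
$$
of dimensions $2n-1$ and $2n$. Write $t_i=x_iy_i$.

Let $\mathcal I\to Q'$ be the variety of pairs consisting of a point and an $n$-plane through it, taken from one of the two rulings. Regard $Q$ as the hyperplane section $Z_+=Z_-$. Each $(n-1)$-plane of $Q$ lies in exactly one $n$-plane of the chosen ruling. So the variety $X$ of type III (for $n=2$) or IV (for $n\ge3$) is the pullback of $\mathcal I$ along
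$$
g=(x_i^q:y_i^q:z^q:z^q):Q\to Q'.
$$
Since $\mathcal I\to Q'$ is smooth and defined over $\Z[1/2]$, any lifting of $g$ gives a lifting of $X$. The map $g$ is $T$-equivariant if we let $T$ act on $Q'$ and $\mathcal I$ through its $q$th power.

\subsection{Constructing liftings}

\begin{proposition}\label{gauss}
A variety of type III has a smooth projective $T$-equivariant lifting over $W[\sqrt p]$.
\end{proposition}
\begin{proof}
As $q$ is odd, on $Q$ we have
$$
t_1^q+t_2^q=z^2\prod_{\zeta^q=1,\ \zeta\ne1}(t_1+\zeta t_2).
$$
For each $1\le j\le s$, the subgroup of squares in $(\Z/q)^\times$ has two orbits on the primitive $p^j$th roots of unity, and they are of equal size. Choose one for each $j$. Let $\Sigma_+$ be their union, and let $\Sigma_-$ consist of the other non-trivial $q$th roots of unity. The forms
$$
R_\pm=\prod_{\zeta\in\Sigma_\pm}(t_1+\zeta t_2)
$$
have degree $(q-1)/2$ in $t_1,t_2$. Their coefficients are integers of the quadratic subfield $\Q(\sqrt{\pm p})$ of the cyclotomic field. Since $-1$ is a square in $W$, these integers embed in $W[\sqrt p]$.

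The forms $x_i,y_i$ have no common zero on $Q$. Hence
$$
(x_1^q:x_2^q:y_1^q:y_2^q:zR_+:zR_-)
$$
is a $T$-equivariant morphism $Q\to Q'$ over $W[\sqrt p]$. Each $\zeta$ reduces to $1$, so $zR_\pm$ reduces to $z(t_1+t_2)^{(q-1)/2}=z^q$. The morphism therefore lifts $g$.
\end{proof}

\begin{proposition}\label{nonrigid}
A variety of type IV is not arithmetically rigid.
\end{proposition}
\begin{proof}
On $Q$ over $W$, write $z^{2q}-\sum t_i^q=p\phi$. Every monomial of degree $2q$ is a product of two monomials of degree $q$, and hence a sum of two squares over $k$. So $\phi\equiv\sum_{j=1}^mu_j^2\pmod p$, for forms $u_j$ of degree $q$.

Let $A=W_2\oplus\bigoplus_jk\epsilon_j$, with multiplication $\epsilon_i\epsilon_j=\delta_{ij}p$. Then $p\ne0$ in $A$, and $u=\sum\epsilon_ju_j$ satisfies $u^2=p\phi$. Thus $(x_i^q:y_i^q:z^q+u:z^q-u)$ lifts $g$ to $A$.
\end{proof}

\subsection{Recovering the map}

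\begin{lemma}\label{recover}
Every $T$-equivariant lifting of $X$ to $A$ comes from a $T$-equivariant lifting of $g$. If $n\ge3$, then every lifting of $X$ comes from a lifting of $g$.
\end{lemma}
\begin{proof}
A lifting of $X$ gives an $H$-torsor $E_A$ on $Q_A$. In the equivariant case, we may assume that $T$ acts on $Q_A$ in the standard way, since any two liftings of a homomorphism from a torus to a smooth group are conjugate (\cite{SGA} IX.3).

Let $E'\to Q'$ be the $H$-torsor associated to $\mathcal I$, and let $\At=T_{E'}/H$ be its Atiyah bundle. A map $g_A$ with an isomorphism $g_A^*E'\cong E_A$ is the same as a section of the smooth morphism
$$
(E_A\times E')/H\to Q_A.
$$
The obstruction to extending such a section along a small extension lies in $H^1(Q,g^*\At)$. In the equivariant case, the obstruction is $T$-invariant. If it vanishes, there is an equivariant extension, because $T$ is linearly reductive.

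Suppose that $n\ge3$. Then $\At$ is the quotient of $\mathfrak{so}_{2n+2}\otimes\cO$ by an extension of $\cO$ by $\Omega_{Q'}$. These correspond to the centre of the Levi factor and to the nilradical. The bundle $g^*\Omega_{Q'}$ is quasi-isomorphic to
$$
\cO(-2q)\to\cO(-q)^{2n+2}\to\cO
$$
in degrees $-1,0,1$. Since $\dim Q\ge5$, this gives $H^2(Q,g^*\Omega_{Q'})=0$. Hence $H^1(Q,g^*\At)=0$.

Suppose that $n=2$. Then $Q'$ is the Grassmannian of planes in the four-dimensional spin module $U$, and $\mathcal I=\bP(\mathcal S)$ for the tautological subbundle $\mathcal S$. Thus $\At=(\mathcal S^\vee\otimes U)/\cO$, and
$$
H^1(Q,g^*\At)=H^1(Q,g^*\mathcal S^\vee)\otimes U^{[s]}.
$$
Put $\omega=\omega_{\alpha_2}$. The bundle $g^*\mathcal S^\vee$ has weights $q\omega$ and $q\omega-q\alpha_2$, and $H^1(q\omega)=0$. By Lemma \ref{weights}, the composition factors of $H^1(Q,g^*\mathcal S^\vee)$ occur in the modules $H^0(q\omega-j\alpha_2)$ for $0<j<q$. All their weights are strictly shorter than $q\omega$, whereas all weights of $U^{[s]}$ have the same length as $q\omega$. Therefore $H^1(Q,g^*\At)^T=0$.
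\end{proof}

\begin{proposition}\label{quadobs}
If a variety of type IV has a $T$-equivariant lifting to $A$, then $p=0$ in $A$. Varieties of types III and IV do not lift to $W_2$.
\end{proposition}
\begin{proof}
By Lemma \ref{recover}, a $T$-equivariant lifting is given by forms of degree $q$ on $Q_A$, with the same weights as the components of $g$. The coordinate ring of $Q_A$ is free over $A[x_i,y_i]$ with basis $1,z$. So these forms are unit multiples of $x_i^q$ and $y_i^q$, together with two forms $zR_\pm(t_1,\dots,t_n)$. Putting $\tau=\sum t_i$, the equation of $Q'$ becomes an identity
\begin{equation}\label{fermat}
\sum_{i=1}^nc_it_i^q=\tau R_+R_-
\end{equation}
in $A[t_1,\dots,t_n]$. Here the $c_i$ are units, and $R_\pm$ reduce to $\tau^{(q-1)/2}$.

Setting $t_i=1$, $t_j=-1$ and the other variables to zero shows that $c_i=c_j$. If $n\ge3$, then the substitution $t=(a,b,-a-b,0,\dots,0)$ gives $(a+b)^q=a^q+b^q$ in $A[a,b]$. Hence $p=0$, which is the first statement.

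Now suppose that $X$ lifts to $W_2$. Then $p\notin\m^2$ in the ring $R$ of \S\ref{defsn}. A $T$-stable complement to $p$ in $\m/\m^2$ defines a $T$-fixed point $R\to W_2$, so there is a $T$-equivariant lifting to $W_2$. By the first statement, $n=2$.

Put $\rho=\tau^{(q-1)/2}$. Over $W_2$ we have $(R_+-\rho)(R_--\rho)=0$, so $\rho$ divides $R_+R_-$. By (\ref{fermat}), $\tau^{(q+1)/2}$ divides $t_1^q+t_2^q$. Substitute $t_2=1$ and $t_1=\tau-1$. The coefficient of $\tau^{q/p}$ is then $\pm\binom{q}{q/p}$, which is non-zero in $W_2$. As $q/p<(q+1)/2$, this is a contradiction.
\end{proof}

\section{The classification}\label{classsn}

\begin{theorem}\label{main}
Let $G$ be simple, with $p\ge5$ or $G$ simply laced, and let $X=X_r$ with $\min r=0$.
\begin{enumerate}
\item If $r$ is of type I or II, then $X$ has a smooth projective $T$-equivariant model over $\Z$.
\item If $r$ is of type III, then $X$ has a smooth projective $T$-equivariant lifting over $W[\sqrt p]$, but no lifting to $W_2$.
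\item If $r$ is of type IV, then $X$ lifts to some Artinian ring in which $p\ne0$. No such lifting is $T$-equivariant, and $X$ does not lift to $W_2$.
\item In every other case, $X$ is arithmetically rigid.
\end{enumerate}
\end{theorem}
\begin{proof}
Type I is clear. In type II, $Y$ is a projective space, and raising the weight coordinates to the $q$th power lifts $F^s$ over $\Z$. We pull back $G/P_{J\cup K}\to Y$ along this map, with $T$ acting on the bundle through its $q$th power. This proves (1). Statements (2) and (3) are Propositions \ref{gauss}, \ref{nonrigid} and \ref{quadobs}.

For (4), assume that $X$ is neither of type I nor arithmetically rigid. Put $J=r^{-1}(0)$, and choose a component $C$ of $\Delta\setminus J$ on which $r$ is somewhere finite. By Proposition \ref{tower}, $r$ has only one finite value on $C$.

Forgetting the other components therefore gives an elementary function $r'$, and $X_{r'}$ is not arithmetically rigid, by Lemma \ref{push}. By Proposition \ref{elementary}, $r'$ is of type II, III or IV. In each of these types $\Delta\setminus J$ is connected, so $r=r'$.
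\end{proof}

\begin{corollary}
Let $X$ be a projective variety, homogeneous under a semisimple group. Assume that $p\ge5$ or that the group is simply laced, and write $X$ as a product of varieties $X_r$ with each $r$ normalised.
\begin{enumerate}
\item $X$ lifts to characteristic zero together with the action of the maximal torus if and only if every factor is of type I, II or III.
\item If no factor is of type IV, then $X$ lifts to characteristic zero if and only if every factor is of type I, II or III.
\end{enumerate}
When these conditions hold, $X$ lifts over $W[\sqrt p]$. It then lifts over $W$ if and only if no factor is of type III.
\end{corollary}
\begin{proof}
By Lemma \ref{push}, a lifting of a product induces liftings of its factors, compatibly with torus actions. Conversely, a product of liftings is a lifting. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
A variety of type IV has dimension $2n-1+\binom n2\ge8$. So the hypothesis in (2) holds whenever $\dim X\le7$, and whenever the group has no factor $B_n$ with $n\ge3$.

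By Lemma \ref{recover} and Grothendieck's existence theorem, the case left open is equivalent to the following question: for $n\ge3$, does the map $g:Q\to Q'$ of \S\ref{quadsn} lift to characteristic zero?
\end{remark}

\end{document}
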